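\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{{\rm P}}
\newcommand{\Gr}{{\rm Gr}}

\begin{document}
\title{Stable submanifolds of quaternionic two-plane Grassmannians and $Sp(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the closed stable minimal submanifolds, of every dimension, in the Grassmannian of quaternionic two-planes and in the group $Sp(2)$. They are all totally geodesic. This solves the classification problem of Lawson and Simons for an infinite family of irreducible symmetric spaces of rank two.
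\end{abstract}

\section{Introduction}

A minimal submanifold is {\it stable} if the second variation of its volume is non-negative. The problem of finding all closed stable submanifolds of a compact symmetric space begins with Simons \cite{S}, who showed that the sphere has none, and with Lawson and Simons \cite{LS}, who showed that in $\C\PP^n$ they are the complex submanifolds. Ohnita \cite{O1} completed the picture in rank one. In $\HH\PP^n$, for example, only the quaternionic projective subspaces occur.

In higher rank there are results for products with a sphere or a projective space as a factor \cite{TU},\cite{RL}. For irreducible spaces, the stability of a given totally geodesic submanifold can be decided by representation theory \cite{CLN},\cite{O2}, and this has been applied to subgroups \cite{MT} and Cartan embeddings \cite{M}. Ohnita \cite{O2} also excluded certain dimensions in some of these spaces, the quaternionic Grassmannians among them. We know of no irreducible space of rank greater than one, however, for which the full list has been found.

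Here we find it for the Grassmannian $\Gr_2(\HH^N)$, for every $N$, and for $Sp(2)$ with its bi-invariant metric. In $\Gr_2(\HH^N)$ the closed connected stable minimal submanifolds are
$$\Gr_2(F)\qquad {\rm and}\qquad \PP(F_1)\times \PP(F_2)=\{l_1\oplus l_2: l_1\subset F_1,\ l_2\subset F_2\},$$
where $F,F_1,F_2$ are quaternionic subspaces, $F_1\perp F_2$, and the $l_i$ are lines. In $Sp(2)$ the proper ones of positive dimension are, up to left and right translation,
$$Sp(1),\qquad S^4,\qquad Sp(1)\times Sp(1),$$
where the subgroups are diagonal blocks and $S^4$ is the conjugacy class of ${\rm diag}(1,-1)$.

The first step is the method of \cite{LS},\cite{O1}: we average the second variation over a finite-dimensional space of normal fields. The result is minus a square, in any rank, and so stability imposes an algebraic condition on each tangent space. In $\HH\PP^n$ this says that the tangent space is quaternionic, which forces the submanifold to be totally geodesic. In rank two there are other local solutions. We therefore put the tangent spaces in normal form, integrate the resulting equations, and show that the additional solutions run into singularities.

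Finally we discuss Grassmannians of arbitrary rank, where the same argument classifies the stable submanifolds of dimension less than twelve.

\section{The second variation}
\subsection{The average}
Throughout, $\Sigma$ is a closed connected manifold of dimension $d>0$, minimally immersed in a symmetric space $M$. It is then real analytic, so an analytic condition which holds on an open subset holds everywhere. We write $\xi$ for its tangent space and $\nu$ for its normal space in $M$, with orthonormal bases $e_i$ and $n_\alpha$. The second variation along a normal field $V$, with shape operator $S_V$, is
$$Q(V)=\int_\Sigma \vert \nabla^\perp V\vert^2-\vert S_V\vert^2-\sum_i\langle R(V,e_i)e_i,V\rangle.$$

Embed $M$ isometrically in a Euclidean space, with second fundamental form $B$, and let $V_c$ be the component in $\nu$ of a constant vector $c$. Then
$$\langle \nabla^\perp_{e_i}V_c,n_\alpha\rangle=\langle c,B(e_i,n_\alpha)-S_{n_\alpha}e_i\rangle.$$
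Summing over an orthonormal basis of vectors $c$ and using the Gauss equation gives the trace formula of \cite{LS},\cite{O1}:
\begin{equation}\label{trace}
\sum_c Q(V_c)=\int_\Sigma T(\xi),\qquad T(\xi)=\sum_{i,\alpha}\Big(2\vert B(e_i,n_\alpha)\vert^2-\langle B(e_i,e_i),B(n_\alpha,n_\alpha)\rangle\Big).
\end{equation}
In our two cases we shall see that $T\le 0$. Call $\xi$ {\it admissible} if $T(\xi)=0$. It follows that every tangent space of a stable $\Sigma$ is admissible.

\subsection{The case of the Grassmannian}
Scalars act on $\HH^N$ on the right. The tangent space to $\Gr_a(\HH^N)$ at $K$ is $\Hom(K,K^\perp)$, with inner product $\re\tr Y^*Z$. If $u$ is a local section of the tautological bundle, the $K^\perp$-component of $du(Y)$ is $Yu$.

The maps $Y\mapsto AYC$ identify the real endomorphisms of this tangent space with ${\rm End}_\HH(K^\perp)\otimes_\R{\rm End}_\HH(K)$. The orthogonal projection $P$ onto $\xi$ is symmetric, so it is an orthogonal sum $P=P_++P_-$. Here $P_+$ is a sum of terms with $A,C$ both Hermitian, and $P_-$ a sum of terms with both skew-Hermitian. Note that $\tr P_-=0$.

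\begin{prp}\label{signG}
For $\Gr_a(\HH^N)$, embedded as a space of projections, $T(\xi)=-16\vert P_-\vert^2$.
\end{prp}
\begin{proof}
Give the Hermitian matrices the inner product $\frac12\re\tr$. The embedding is then isometric and $B(Y,Z)=YZ^*+ZY^*-Y^*Z-Z^*Y$. Substituting in (\ref{trace}),
$$T(\xi)=4\sum_{i,\alpha}\langle e_in_\alpha^*e_i,n_\alpha\rangle.$$
For a quaternion $m$ we have $m+imi+jmj+kmk=-2\bar m$. Hence $\sum_E EXE=-2X^*$ for $X\in\Hom(K^\perp,K)$, where $E$ runs over an orthonormal basis of $\Hom(K,K^\perp)$. It follows that $\sum_E(AEC)Z^*E=-2AZC^*$, and so
$$\sum_ie_iZ^*e_i=\sum_EP(E)Z^*E=-2(P_+-P_-)Z.$$
Therefore $T(\xi)=-8\tr\,(P-2P_-)(1-P)=-16\vert P_-\vert^2$.
\end{proof}

For a line $l=u\HH\subset K$ define
$$U(l)=\{w\in K^\perp: wu^*\in\nu\}.$$
Since $\langle Y,wu^*\rangle=\re w^*Yu$, this is the orthogonal complement in $K^\perp$ of $\xi u=\{Yu:Y\in\xi\}$. If $\xi$ is admissible then $\vert P(wu^*)\vert^2$ is a sum of products $(w^*Aw)(u^*Cu)$ of real numbers. Thus $U(l)$ and $\xi u$ are {\it quaternionic} subspaces which depend only on $l$.

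\subsection{The case $Sp(n)$}
Regard $Y\in\lie{sp}(n)$ as a complex matrix acting on $\C^{2n}$, and let $\Omega$ be the matrix of the standard symplectic form. Then $\Omega Y$ is symmetric and defines a quadratic polynomial $q_Y(v)=v^T\Omega Yv$.

\begin{prp}\label{signS}
For $Sp(n)$, embedded in the quaternionic matrices, $T(\xi)\le 0$. Equality holds if and only if the quartic $\sum_i q_{e_i}^2$ is zero.
\end{prp}
\begin{proof}
We may work at the identity, where $B(Y,Z)=(YZ+ZY)/2$ and so $T(\xi)=\sum\re\tr (e_in_\alpha e_in_\alpha)$. Let ${\bf E}$ be the average over a standard complex Gaussian vector $v$. For complex symmetric matrices $A,C$, Wick's formula gives
$${\bf E}\,(v^TAv)^2\,\overline{(v^TCv)^2}=8(\tr AC^*)^2+16\tr (AC^*AC^*).$$
So ${\bf E}\,q_Y^2\bar q_Z^2=32\re\tr (YZYZ)$ for orthogonal $Y,Z$, where the last trace is quaternionic. The sum of $q_Y^2$ over an orthonormal basis of $\lie{sp}(n)$ is an invariant quartic, and it vanishes because $Sp(2n,\C)$ has an open orbit. Hence $32\,T(\xi)=-{\bf E}\vert\sum_i q_{e_i}^2\vert^2$.
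\end{proof}

\section{Quaternionic rigidity}
We need two consequences of the non-commutativity of $\HH$. The first is a form of the well-known fact that quaternionic submanifolds are totally geodesic \cite{G}.

\begin{lem}\label{flat}
Suppose the derivative of a smooth map into $\HH^N$ has constant rank and its image at each point is a quaternionic subspace. Then this subspace is locally constant.
\end{lem}
\begin{proof}
Locally the image of the map is a submanifold with quaternionic tangent spaces. Its second fundamental form $h$ is symmetric and $\HH$-linear in each variable. So $h(Xi,Yj)$ is equal to both $h(X,Y)ij$ and $h(X,Y)ji$, and $h=0$.
\end{proof}

\begin{lem}\label{wedge}
Let $y,\omega$ be $\HH$-valued one-forms on a real vector space, and suppose the image of $y$ contains $\im\HH$. If $y\wedge\omega=0$ or $\omega\wedge y=0$, then $\omega=0$.
\end{lem}
\begin{proof}
By conjugation it suffices to treat $y\wedge\omega=0$. Choose $X_1,X_2,X_3$ on which $y$ takes the values $i,j,k$, and put $\omega_r=\omega(X_r)$. Then $i\omega_2=j\omega_1$, $j\omega_3=k\omega_2$ and $k\omega_1=i\omega_3$. The first two give $\omega_3=-j\omega_1$, and the third then gives $\omega_1=0$. For any $X$ we now have $i\omega(X)=y(X)\omega_1=0$.
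\end{proof}

The first lemma allows us to discard the directions in which $K$ does not move.

\begin{lem}\label{span}
Let $\Sigma$ be stable in $\Gr_a(\HH^N)$ and let $m$ be the maximum of $\dim_\HH\xi u$ over all points and all $u\in K$. Then $\Sigma$ lies in $\Gr_a(F)$ for a subspace $F$ of dimension $a+m$, and is stable there.
\end{lem}
\begin{proof}
Map the total space of the tautological bundle over $\Sigma$ to $\HH^N$. The derivative at $u\in K$ has image $K\oplus\xi u$. Near a point of maximal rank this is a constant subspace $F$ by Lemma \ref{flat}. Thus $K\subset F$ on an open subset of $\Sigma$ and hence everywhere. Variations within $\Gr_a(F)$ are variations within $\Gr_a(\HH^N)$, so stability is inherited.
\end{proof}

\section{The Grassmannian of two-planes}

\begin{thm}\label{main}
The closed connected stable minimal submanifolds of $\Gr_2(\HH^N)$ are precisely the $\Gr_2(F)$ and the $\PP(F_1)\times\PP(F_2)$ with $F_1\perp F_2$.
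\end{thm}

We check in Section \ref{examples} that these are stable, and prove here that there are no others. They are analytic and simply connected, so it is enough to show that a nonempty open subset of $\Sigma$ is open in one of them.

\subsection{The normal form}
For a line $l\subset K$ let $l'$ be its orthogonal complement in $K$. We regard $\Hom(l,K^\perp)$ as the space of maps on $K$ which vanish on $l'$.

\begin{prp}\label{normal}
Let $\dim K=2$ and let $\xi$ be admissible. Then there are an orthogonal decomposition $K^\perp=W_0\oplus\cdots\oplus W_r$ and distinct splittings $K=l_j\oplus l_j'$, $1\le j\le r$, such that
\begin{equation}\label{nu}
\nu=\Hom(K,U_0)\oplus\bigoplus_{j=1}^r\big(\Hom(l_j,U_j)\oplus\Hom(l_j',U_j')\big).
\end{equation}
All the subspaces are quaternionic, $U_0\subset W_0$, and for $j\ge 1$ we have a direct sum $W_j=U_j\oplus U_j'\ne 0$, not necessarily orthogonal.
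\end{prp}
\begin{proof}
The trace-free Hermitian endomorphisms of $K$ have a basis of anticommuting involutions $\gamma_1,\dots,\gamma_5$. The sixteen elements $1,\gamma_s,\gamma_s\gamma_t$ $(s<t)$ form a real basis of ${\rm End}_\HH(K)$. By Proposition \ref{signG} the involution $J=2P-1$ has the form
$$J(Y)=AY+\sum_s A_sY\gamma_s$$
with $A,A_s$ Hermitian. Comparing coefficients in $J^2=1$ shows that the $A_s$ commute with each other and anticommute with $A$.

The joint eigenvalues of the $A_s$ are vectors in $\R^5$. Let $W_0$ be the common kernel, and group the other eigenspaces into $W_1,\dots,W_r$ according to the real line which the eigenvalue spans. Each $W_j$ is preserved by $A$. On $\Hom(K,W_0)$ we have $J=A$, and we take $U_0$ to be the $(-1)$-eigenspace of $A$ in $W_0$.

On $W_j$ for $j\ge1$ we have $A_s=n_sD$, where $n\in\R^5$ is a unit vector and $D$ is Hermitian and invertible. Let $l_j,l_j'$ be the eigenlines of $\sum n_s\gamma_s$ with eigenvalues $1,-1$. Then $J$ acts by $A+D$ on $\Hom(l_j,W_j)$ and by $A-D$ on $\Hom(l_j',W_j)$. These are Hermitian involutions of $W_j$ whose difference is invertible. So their $(-1)$-eigenspaces $U_j,U_j'$ meet in zero, and so do the orthogonal complements of these eigenspaces. Hence $W_j=U_j\oplus U_j'$.
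\end{proof}

\subsection{Special lines}
Let $\Sigma$ be stable. By Lemma \ref{span} we may reduce $N$ and assume that $\xi u=K^\perp$ for some $u$ at each point of an open set. There $U_0=0$.

On a smaller connected embedded open set $O$, the joint eigenspaces in the last proof vary smoothly. We may also assume that the vanishing of an eigenvalue, or the proportionality of two of them, holds everywhere or nowhere on $O$. All the data in (\ref{nu}) are then smooth and of constant dimension. We shrink $O$ whenever we need local sections.

If $r=0$ then $\nu=0$ and $\Sigma$ is the whole Grassmannian, so assume $r\ge1$. From (\ref{nu}), $U(l_j)=U_j$, $U(l_j')=U_j'$, and $U(l)=0$ for all other lines. Call $l$ {\it special} if $U(l)\ne0$. At least one of each pair $l_j,l_j'$ is special.

\begin{prp}\label{special}
Let $l$ be a special line, and $u,u'$ unit sections of $l,l'$ over $O$. There is a section $c$ of $\xi u$ such that $u'^*du(Y)=c^*Yu$ for all $Y\in\xi$, and the subspace
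$$G=U(l)\oplus(u'-c)\HH\subset\HH^N$$
is constant on $O$.
\end{prp}
\begin{proof}
Say $l=l_j$. Write $du=u\phi+u'\omega+x$, where $x(Y)=Yu$. Take a nowhere zero section $w$ of $U(l)$ and put $y(Y)=w^*Yu'$. We have $w^*du=0$, and therefore $dw^*\wedge du=0$. Since $dw^*u=0$ and $dw^*u'=-y$, this reads
\begin{equation}\label{cartan}
y\wedge\omega=dw^*\wedge x.
\end{equation}
The kernel of $x$ on $\xi$ contains $vu'^*$ for every $v\in W_j$ orthogonal to $U_j'$. As $w$ lies in $W_j$ but not in $U_j'$, the form $y$ maps $\ker x$ onto $\HH$. By (\ref{cartan}) and Lemma \ref{wedge}, $\omega$ vanishes on $\ker x$.

Now choose $Y_0\in\ker x$ with $y(Y_0)=1$. Evaluating (\ref{cartan}) on $(Y_0,Y)$ gives $\omega(Y)=dw(Y_0)^*Yu$. So we take $c$ to be the projection of $dw(Y_0)$ onto $\xi u$. It is uniquely determined by $\omega=c^*x$, and hence smooth.

The map $O\times(\HH\setminus 0)\rightarrow\HH^N$ given by $uq$ therefore has a derivative with image
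$$u\HH\oplus\{e+u'c^*e: e\in\xi u\}.$$
This is a quaternionic subspace, so it is constant by Lemma \ref{flat}. Its orthogonal complement is $G$.
\end{proof}

Note that $\dim G\ge2$ and $l\perp G$. On $O$ the orthogonal projection $K\rightarrow G$ has rank one, and by analyticity
\begin{equation}\label{rank}
\mbox{the projection $K\rightarrow G$ has rank at most one everywhere on $\Sigma$.}
\end{equation}
Moreover $dw$ takes values in $G$ and $u'^*dw=-\bar y$, so
\begin{equation}\label{dw}
dw\equiv-(u'-c)\,\bar y \pmod{U(l)}.
\end{equation}

It now suffices to find a special line for which $l'\subset G$ throughout $O$. For then $O\subset\PP(G^\perp)\times\PP(G)$, and so
$$U(l)\supset G\cap K^\perp,\qquad U(l')\supset G^\perp\cap K^\perp.$$
The two spaces on the right span $K^\perp$, while $U(l)\cap U(l')=0$. Hence both inclusions are equalities, and (\ref{nu}) shows that $\nu$ is the normal space of the product. Thus $O$ is open in $\PP(G^\perp)\times\PP(G)$. There are two cases to consider.

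\subsection{The case of two orthogonal special lines}
Suppose that $l=l_j$ and $l'=l_j'$ are both special, and let $c,c'$ be the vectors given by Proposition \ref{special}. Differentiating $u'^*u=0$ gives $c^*Yu+\overline{c'^*Yu'}=0$ for all $Y\in\xi$. Equivalently,
$$Z_q=c\,q\,u^*+c'\bar q\,u'^*\in\nu\qquad\mbox{for all }q\in\HH.$$

Decompose $c$ and $c'$ in the direct sum $K^\perp=W_0\oplus\bigoplus_k(U_k\oplus U_k')$. Since $U_0=0$, the vector $c=Z_1u$ has no component in $W_0$. For $k\ne j$ let $e,e'$ be the components of $c,c'$ in $U_k$. By (\ref{nu}) the $U_k$-component of $Z_q$ vanishes on a generator $v$ of $l_k'$, so
$$e\,q\,(u^*v)+e'\bar q\,(u'^*v)=0.$$
The splittings are distinct, so $u^*v$ and $u'^*v$ are nonzero. Put $\mu=(u^*v)(u'^*v)^{-1}$. Taking $q=1$ gives $e'=-e\mu$, and then $e(q\mu-\mu\bar q)=0$ for all $q$. Conjugation is not an automorphism of $\HH$, so $e=0$. The same argument applies to $U_k'$.

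Thus $c=Z_1u$ lies in $W_j$, and so in $U_j$ by (\ref{nu}). But $c\in\xi u$ is orthogonal to $U_j$. Hence $c=0$ and $l'\subset G$, as required.

\subsection{The remaining case}
Now suppose that just one line in each pair is special. Label it $l_j$, so that $W_j=U_j$, and attach the index $j$ to the objects in Proposition \ref{special} and its proof.

We first show that the $G_j$ are mutually orthogonal. For $j\ne k$ we have $w_j^*w_k=0$. Differentiate this along the tangent vector $w_ju_j'^*$, on which $y_j=\vert w_j\vert^2$ and $y_k=0$. By (\ref{dw}) we get $(u_j'-c_j)^*w_k=0$, so $U_k$ is orthogonal to the constant subspace $G_j$ at every point of $O$. Then $dw_k$ is also orthogonal to $G_j$, and (\ref{dw}) gives $G_k\perp G_j$.

Let $X_j$ be the set of two-planes whose projection to $G_j$ has rank exactly one. It is a submanifold, being an orbit of the stabilizer of $G_j^\perp$ in $GL(N,\HH)$. At a point of $O$ its normal space is $\Hom(l_j,G_j\cap K^\perp)=\Hom(l_j,U_j)$. By (\ref{nu}) the $X_j$ meet transversally along $O$, and $O$ is open in $X_1\cap\dots\cap X_r$.

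The one-parameter group which multiplies $G_1$ by $e^t$ and fixes $G_1^\perp$ preserves every $X_j$. Its generating vector field is tangent to $\Sigma$ on $O$, and hence everywhere. Since $\Sigma$ is closed, its image is invariant under this group.

Suppose that $l_1'\not\subset G_1$ at some $K\in O$. As $l_1\perp G_1$, this means that $K\cap G_1=0$. So $K$ is the graph of a rank one map $Z:K_0\rightarrow G_1$, where $K_0$ is a two-plane in $G_1^\perp$. If $Z'$ is any rank one map near $Z$, its graph lies in each $X_j$ and therefore in $O$. By invariance and compactness the graph of $sZ'$ lies in the image of $\Sigma$ for all $s\ge0$.

Near $K_0$ this image is a finite union of embedded sheets through $K_0$, and each such $Z'$ is tangent to one of them. So the tangent space of some sheet contains an open subset of the manifold of rank one maps $K_0\rightarrow G_1$. This manifold is connected and analytic, and it spans $\Hom(K_0,G_1)$. The tangent space therefore contains the whole of $\Hom(K_0,G_1)$. Since $\dim G_1\ge2$, there is a curve in $\Sigma$ through $K_0$ whose velocity is a map to $G_1$ of rank two. At nearby points of this curve the projection to $G_1$ has rank two, contradicting (\ref{rank}).

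Hence $l_1'\subset G_1$ throughout $O$, and $\Sigma$ is on the list of Theorem \ref{main}.

\section{The group $Sp(2)$}

\begin{thm}\label{group}
The closed connected stable minimal submanifolds of $Sp(2)$ of dimension $0<d<10$ are precisely the two-sided translates of $Sp(1)$, $S^4$ and $Sp(1)\times Sp(1)$.
\end{thm}

Again we leave the stability of the examples to Section \ref{examples}.

\subsection{The admissible subspaces}
By Proposition \ref{signS}, $\xi$ is admissible when $P\in{\rm Sym}^2\lie{sp}(2)$ lies in the kernel of the multiplication map to quartics on $\C^4$. The complexification of this map is surjective, from a space of dimension $55$ to an irreducible representation of dimension $35$.

Identify $\lie{sp}(2)$ with $\Lambda^2\R^5$. A symmetric $5\times5$ matrix $s$ acts on it as a derivation $D_s$, and $v\in\R^5$ acts by $L_v\varphi=\ast(v\wedge\varphi)$. These symmetric operators span irreducible representations of dimensions $1$, $14$ and $5$, so they make up the kernel. Thus $2P-1=D_s+L_v$.

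Diagonalize $s$. Since $L_v^2=\vert v\vert^2-D_{vv^T}$, the equation $(D_s+L_v)^2=1$ becomes
$$(s_i+s_j)^2+\vert v\vert^2-v_i^2-v_j^2=1,\qquad v_iv_j=0,\qquad v_m\sum_{k\ne m}s_k=0$$
for all $i\ne j$ and all $m$.

If $v=0$ then every $s_i+s_j$ is $\pm1$. The $s_i$ take at most two values, and these cannot both be repeated. For $0<d<10$ it follows that $\xi$ or $\nu$ is $\Lambda^2\R^4$.

If $v\ne0$ we may assume that only $v_5$ is nonzero. Then $s_1,\dots,s_4$ have sum zero, each is equal to $-s_5\pm1$, and $(s_i+s_j)^2=1-v_5^2<1$ for $i<j\le4$. If both values occurred, the four numbers would be $(1,1,-1,-1)$ or $\pm(\frac12,\frac12,\frac12,-\frac32)$ up to order, violating the inequality. So they are all zero, and $s_5,v_5=\pm1$. Then $\xi$ or $\nu$ is $\Lambda^2_\pm\R^4$.

In quaternionic terms, there is a line $l\subset\HH^2$ such that $\xi$ or $\nu$ is equal to $\lie{sp}(l)$ or $\lie{sp}(l)\oplus\lie{sp}(l^\perp)$. In particular $d=3,4,6$ or $7$.

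Let $g:\Sigma\rightarrow Sp(2)$ be a stable immersion, and translate its tangent spaces on the left to the identity. Choose a smooth local frame $f=(u,u')\in Sp(2)$ with $l=u\HH$ and write
$$\theta=f^{-1}(g^{-1}dg)f=\begin{pmatrix}\alpha&-\bar x\\ x&\beta\end{pmatrix},\qquad \Phi=f^{-1}df=\begin{pmatrix}\ast&-\bar\omega\\ \omega&\ast\end{pmatrix}.$$
The Maurer-Cartan equations for $f$ and $gf$ give
\begin{equation}\label{MC}
d\theta+\Phi\wedge\theta+\theta\wedge\Phi+\theta\wedge\theta=0.
\end{equation}

\subsection{The cases $d=3$ and $d=6$}
Here $x=0$, and for $d=3$ also $\beta=0$. The off-diagonal part of (\ref{MC}) is $\omega\wedge\alpha+\beta\wedge\omega=0$. Lemma \ref{wedge} shows that $\omega$ vanishes on $\ker\beta$ and, for $d=6$, on $\ker\alpha$. So $\omega=0$ and $l$ is locally constant. Then $g^{-1}dg$ takes values in a fixed subalgebra, and $\Sigma$ is a coset of $Sp(l)$ or $Sp(l)\times Sp(l^\perp)$.

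\subsection{The case $d=4$}
Here $\alpha=\beta=0$ and $x$ is a coframe. Write $\eta=\omega+x/2=Lx$, where $L$ is a real endomorphism of $\HH$. The diagonal part of (\ref{MC}) is
$$\bar\eta\wedge x+\bar x\wedge\eta=0,\qquad \eta\wedge\bar x+x\wedge\bar\eta=0.$$
The map $p\wedge q\mapsto(\im\bar pq,\im p\bar q)$ is injective on $\Lambda^2\HH$, so these equations say that $Lp\wedge q+p\wedge Lq=0$ for all $p,q$. Since $\lie{gl}(4,\R)$ acts faithfully on $\Lambda^2\R^4$, we get $L=0$.

In our frame the Levi-Civita connection of $Sp(2)$ is $d+{\rm ad}(\Phi+\theta/2)$. We have shown that $\Phi+\theta/2$ is diagonal, so the connection preserves $\xi$ and $\Sigma$ is totally geodesic. The conjugacy class $S^4$ is a component of the fixed point set of inversion and has tangent spaces of the same type. Hence $\Sigma$ is a translate of it.

\subsection{The case $d=7$}
Here $\alpha=0$ and $(x,\beta)$ is a coframe. The first diagonal entry of (\ref{MC}) is
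$$\bar\omega\wedge x+\bar x\wedge\omega+\bar x\wedge x=0.$$
If $x(X)=0$ this gives $\im(\overline{\omega(X)}q)=0$ for all $q\in\HH$, so $\omega(X)=0$. Thus $\omega=Lx$ and $\omega+x=L'x$, where $L'-L=1$. The equation now says that $L$ and $L'$ pull back the form $\sigma(p,q)=\im\bar pq$ to the same two-form.

Now $\sigma(p,q)=0$ only if $p,q$ are linearly dependent over $\R$. If $Lp=0$ with $p\ne0$, then $L'p=p$ and so $L'$ has image $\R p$. Both pull-backs would then vanish and $L$ would have rank at most one, contradicting $L'-L=1$. So $L$ is invertible. The map $L'L^{-1}$ preserves the three symplectic forms which make up $\sigma$, and hence commutes with right multiplication by $i,j,k$. It is therefore left multiplication by a unit quaternion $\lambda$, and $\lambda\ne1$ at every point.

The line $l$ is globally defined by $\nu=\lie{sp}(l)$, and we have shown that $l:\Sigma\rightarrow\HH\PP^1$ is a submersion. Along its fibres $x=0$, so $g^{-1}dg$ takes values in $\lie{sp}(l^\perp)$. As $\Sigma$ is closed, each component of a fibre is a whole coset $g\,Sp(l^\perp)$.

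In a neighbourhood of one such component, take $f$ to be pulled back from $\HH\PP^1$. Then $u$, $u'$ and $gu$ are constant along the fibres, and
$$\omega=u'^*du,\qquad \omega+x=(gu')^*d(gu).$$
Moving along the fibre replaces $gu'$ by $gu'q$, where $q$ is an arbitrary unit quaternion, and hence replaces $\lambda$ by $\bar q\lambda$. So $\lambda=1$ at some point. This contradiction excludes $d=7$.

\section{Stability of the examples}\label{examples}
We use the standard method for totally geodesic submanifolds \cite{CLN},\cite{O2}; compare also \cite{MT},\cite{M} for the examples in $Sp(2)$. Each example is a symmetric space $H/H_0$, and its normal bundle is a homogeneous bundle with the canonical connection. Split this into parallel summands on which the curvature term in $Q$ and the Casimir of $H_0$ are scalars. On each summand the Jacobi operator is the Casimir of $H$ minus a constant, and it annihilates the components of Killing fields. So it suffices to find a nonzero Killing component in a representation of least Casimir among those which occur.

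The Casimir of $Sp(k)$ with highest weight $(m_1,\dots,m_k)$ is proportional to $\sum m_i(m_i+2k+2-2i)$. Among nontrivial representations it is least for the defining one.

For $\Gr_2(F)$ take $H=Sp(F)$. The normal bundle is $\Hom(K,F^\perp)$, on which $-1\in H$ acts by $-1$, so the trivial representation does not occur. The Killing fields from $\Hom(F,F^\perp)$ give the defining representation.

For $\PP(F_1)\times\PP(F_2)$ take $H=Sp(F_1)\times Sp(F_2)$ and put $F_0=(F_1\oplus F_2)^\perp$. The summands are $\Hom(l_1,F_0)$, $\Hom(l_1,F_2\cap K^\perp)$, and those with the indices $1,2$ exchanged. The first is treated as before. On the second, the central element $-1$ of each factor acts by $-1$, so any representation which occurs is nontrivial on both factors. The lowest is the tensor product of the defining representations, which is given by the Killing fields from $\Hom(F_1,F_2)$.

For the subgroups $Sp(1)$ and $Sp(1)\times Sp(1)$, let $H$ act by left and right translation. Conjugation by the central element of each $Sp(1)$ factor acts by $-1$ on the off-diagonal summand. So for each factor a representation which occurs is nontrivial on the left or the right copy. The left-invariant off-diagonal fields attain the least possible Casimir. For $Sp(1)$ there is one more summand, the other diagonal block, but there the curvature term is zero.

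For $S^4$ let $H=Sp(2)$ act by conjugation. The summands are $\Lambda^2_\pm$ and the Killing fields give the adjoint representation. The representations with smaller Casimir have dimensions $1$, $4$ and $5$, and none of them contains $\Lambda^2_\pm$ on restriction to $Sp(1)\times Sp(1)$. By Frobenius reciprocity they do not occur.

This completes the proofs of Theorems \ref{main} and \ref{group}.

\section{Conclusion}
In $\Gr_2(\HH^N)$ and $Sp(2)$ a closed stable minimal submanifold is totally geodesic, as it is in $\HH\PP^n$, but there are two differences from rank one. First, the tangential condition no longer gives this locally. The smooth part of the Schubert variety of planes meeting a fixed subspace has admissible tangent spaces, and our argument excludes it by its singular points. Secondly, stability need not reflect the homology: $S^4$ and $Sp(1)\times Sp(1)$ are stable although $H_4(Sp(2))$ and $H_6(Sp(2))$ vanish.

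\section{Higher rank}
Proposition \ref{signG} and Lemma \ref{span} hold in any rank, and together with Theorem \ref{main} they give the following.

\begin{thm}
A closed connected stable minimal submanifold of dimension $0<d<12$ in any quaternionic Grassmannian is a totally geodesic $\HH\PP^1$, $\HH\PP^2$ or $\HH\PP^1\times\HH\PP^1$.
\end{thm}
\begin{proof}
In Lemma \ref{span} we have $0<4m\le d$, so $m=1$ or $2$. Taking orthogonal complements identifies $\Gr_a(F)$ isometrically with $\Gr_m(F)$. If $m=2$ we apply Theorem \ref{main}. If $m=1$, a second application of Lemma \ref{span} places $\Sigma$ in a projective subspace of real dimension $d$, with which it must coincide.
\end{proof}

We have not settled the remaining dimensions in rank three or more, and the obstacle is Proposition \ref{normal}. In $\R^3\otimes\R^3$ there are five orthogonal product vectors $w_i\otimes u_i$ with no nonzero product vector orthogonal to them all, an unextendible product basis in the sense of \cite{B}. The space $\xi=\bigoplus w_i\HH u_i^*$ is admissible, but its normal space contains no matrix of rank one. There are then no special lines, and a different argument is needed to decide whether such spaces can be tangent to a stable submanifold.

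\end{document}
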